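\documentclass{tac}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}

\title{Presheaf embeddings for toposes, pretoposes and adhesive categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\K}{\mathscr K}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\Sub{Sub}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\ev{ev}

\begin{document}
\maketitle

\begin{abstract}
Barr's theorem embeds every small regular category fully in a presheaf topos, whereas the corresponding theorems for pretoposes and adhesive categories use sheaves. We ask when presheaves suffice. We prove that a locally coherent topos has a full continuous embedding in a presheaf topos if and only if no compact object has infinitely many proper subobjects any two of which cover it. We also prove that there is no such criterion for the small categories themselves: there is a recursively presented pretopos which has a full exact, or a full adhesive, embedding in a presheaf topos if and only if the continuum hypothesis fails.
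\end{abstract}

\section{Introduction}

An embedding theorem identifies the categories satisfying certain exactness conditions with subcategories of some familiar ones. The more concrete the receiving category, the more the theorem says. Presheaf toposes are particularly good receivers, since their objects are just diagrams of sets, with limits and colimits computed pointwise.

The basic example is the theorem of Barr \cite{Barr71} that every small regular category has a full regular embedding in a presheaf topos. Once unions enter the structure, one has to settle for less. A small pretopos embeds fully in its topos of sheaves, and Lack \cite{Lack} proved the same for adhesive categories, the setting for graph rewriting introduced by Lack and Soboci\'nski \cite{LS}; for the general theory see \cite{GL}. Sheaves cannot always be avoided here. For instance, the complemented subobjects of $A$ correspond to the maps $A\to1+1$, and in a presheaf topos these form a complete atomic Boolean algebra.

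When, then, does Barr's theorem hold? The question can be asked of the topos of sheaves, or of the small category. Makkai \cite{Makkai82} proved that a coherent topos has a full continuous embedding in a presheaf topos provided that it is prime-generated; this includes Barr's theorem. The subject was pursued by Barr \cite{Barr86} and by Barr and Makkai \cite{BM}, but we know of no condition which has been shown to be both necessary and sufficient. Fullness can always be recovered by equipping the category of models with ultraproducts \cite{Makkai87} (see \cite{DTY} for recent developments), but the receiving category then no longer consists of plain functors.

In this paper we answer both forms of the question, and the answers are quite different. For coherent toposes, and more generally for locally coherent ones such as that of \cite{Lack}, there is a simple criterion (Theorem~\ref{thm:topos}): an embedding exists exactly when no compact object has infinitely many proper subobjects any two of which cover it. This gives a sufficient condition for a small pretopos or adhesive category to embed. The condition is not necessary, since every pretopos with the ascending chain condition on subobjects also embeds (Proposition~\ref{prop:acc}).

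One might hope to close the gap with a better condition, but this cannot be done. We write down a recursively axiomatized coherent theory whose pretopos has a full exact embedding in a presheaf topos if and only if the continuum hypothesis is false; the same holds for full adhesive embeddings (Theorem~\ref{thm:CH}). Thus the usual axioms of set theory do not decide whether this particular countable adhesive category is a category of presheaves, and no condition expressible in second-order arithmetic can be proved to characterize those which are.

\section{Coherent toposes}

We work in ZFC. A {\em presheaf topos} is a category $[\K,\Set]$ with $\K$ small; any slice of one is another. A {\em full embedding} is a fully faithful functor. A functor is {\em exact} if it preserves finite limits, finite coproducts and regular epimorphisms; {\em continuous} if it preserves finite limits and all colimits; and {\em adhesive} if it preserves pullbacks and pushouts along monomorphisms.

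In a pretopos, the pushout of a monomorphism $C\to A$ along a map $C\to B$ is the quotient of $A+B$ by the union of the diagonal, two copies of $C$, and $C\times_BC$. So exact functors between pretoposes are adhesive, and since toposes are adhesive \cite{Lack}, so are pretoposes. An adhesive functor preserves binary unions, these being pushouts over intersections.

We recall some standard facts, for which see \cite{MR} or \cite[D3.3]{Elephant}. An object is {\em compact} if each cover of it has a finite subcover. A topos $\E$ is {\em coherent} if it is the category $\Sh\C$ of sheaves on a small pretopos for the finite jointly epimorphic families. The objects of $\C$ are then compact, the compact subobjects of $A\in\C$ form the lattice $\Sub_\C(A)$, and each subobject of $A$ is a directed union of compact ones. A {\em point} is a continuous functor $p:\E\to\Set$, or equivalently an exact functor $\C\to\Set$. By Deligne's theorem the points are jointly conservative. They are the models of a first-order theory with a sort for each object of $\C$, so the compactness theorem applies to them. (Sorts may be empty, and a finite part of a theory is taken to have only the constants occurring in it.)

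A topos $\E$ is {\em locally coherent} if it has a generating set of objects $A$ for which $\E/A$ is coherent. This holds for the sheaves on any small category with pullbacks, if the topology is generated by finite families. The points of $\E/A$ are the pairs $(p,a)$ with $a\in pA$, so again the points of $\E$ are jointly conservative. We write $\ev A$ for the functor $p\mapsto pA$.

Fullness can be checked on a cover. Suppose that $F$ is faithful and continuous, that the maps $e_i:A_i\to A$ are jointly epimorphic, and that $\theta:FA\to FB$ satisfies $\theta.Fe_i=Ff_i$ for some maps $f_i$. By faithfulness the $f_i$ agree on the pullbacks $A_i\times_AA_j$, so they glue to a map $f$ with $Ff=\theta$. The same is true for exact functors and finite covers. We refer to this as {\em gluing}.

For the rest of the section let $\E=\Sh\C$ be coherent. The {\em type} of a point $p$ is the prime filter
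$$\tp(p)=\{U\in\Sub_\C(1): pU\ne\emptyset\}.$$
The first lemma is standard model theory.

\begin{lemma}\label{lem:types}
Every prime filter of $\Sub_\C(1)$ is the type of a point. If $\tp(p)\subseteq\tp(q)$, there are morphisms of points $p\to r\gets q$ such that $qB\to rB$ is injective for all $B\in\E$.
\end{lemma}

\proof
If $U$ lies in a prime filter and $V_1,\dots,V_n$ do not, then $U\not\le\bigcup V_i$, so there is a point whose type contains $U$ and no $V_i$. The first claim follows by compactness.

For the second, take the elementary diagram of $q$ together with the positive diagram of $p$. A finite part of the latter describes an element of $pA$, for some finite limit $A$ in $\C$. The image of $A\to1$ lies in $\tp(p)$, hence in $\tp(q)$, so this part can be satisfied in $q$. We obtain a morphism $p\to r$ and an elementary embedding $q\to r$. Any two elements of $qB$ come from elements $a,a'\in qA$ by way of a single map $A\to B$ with $A\in\C$. The kernel pair of this map is a union of objects $R_i$ of $\C$, and if $(a,a')$ lies in $rR_i$ then it lies in $qR_i$.
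\endproof

A {\em natural element} of $B\in\E$ is a family $s_p\in pB$, natural in the point $p$. If $U\in\tp(p)$, a map $b:U\to B$ has a value $b_p\in pB$. The next lemma is a definability argument, in the spirit of Makkai's model-theoretic approach to Barr's theorem \cite{Makkai82}.

\begin{lemma}\label{lem:local}
Let $s$ be a natural element of $B\in\E$, and $x$ a prime filter of $\Sub_\C(1)$. There are $U\in x$ and $b:U\to B$ such that $b_q=s_q$ whenever $x\subseteq\tp(q)$.
\end{lemma}

\proof
Choose $p$ of type $x$, a map $e:A\to B$ with $A\in\C$, and $a\in pA$ with $e(a)=s_p$. Write the kernel pair of $e$ as a directed union of objects $R_i$ of $\C$. For any $f,g:p\to q$ we have $e(fa)=s_q=e(ga)$, and so $(fa,ga)\in qR_i$ for some $i$. The triples $(q,f,g)$ are the models of two copies of the positive diagram of $p$. By compactness a single $i$ will do, and only a finite part of the diagram is needed.

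This finite part, which we may suppose to mention $a$, describes an element $a'\in pA'$ of a finite limit $A'$ in $\C$, with a projection $h:A'\to A$ sending $a'$ to $a$. What we have shown is that, for every point $q$, the map $eh$ is constant on $qA'$. Thus $eh$ coequalizes the projections $A'\times A'\rightrightarrows A'$, and so induces a map $b:U\to B$ on the image $U$ of $A'\to1$. Clearly $U\in x$ and $b_p=s_p$.

If $x\subseteq\tp(q)$, take $p\to r\gets q$ as in Lemma~\ref{lem:types}. Then $b_r=s_r$ by naturality, and $b_q=s_q$ by injectivity.
\endproof

\section{Coherent toposes and presheaves}

In this section we find out which locally coherent toposes embed in presheaf toposes. Call a bounded distributive lattice {\em semilocal} if it contains no infinite sequence of elements $U_n\ne1$ with $U_m\vee U_n=1$ for all $m\neq n$. Call an object semilocal if its lattice of subobjects is so. The name is explained by the following lemma.

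\begin{lemma}\label{lem:semilocal}
A bounded distributive lattice is semilocal if and only if it has finitely many maximal ideals; equivalently, finitely many minimal prime filters.
\end{lemma}

\proof
The minimal prime filters are the complements of the maximal ideals. Let $Z(U)$ be the set of maximal ideals containing $U$. Then $Z(U\vee V)=Z(U)\cap Z(V)$, and $Z(U)$ is empty just when $U=1$. The $Z(U)$ are therefore a base for a topology. It is Hausdorff, since distinct maximal ideals contain elements whose join is $1$. Finally, a Hausdorff space has an infinite sequence of disjoint non-empty open sets if and only if it is infinite.
\endproof

\begin{theorem}\label{thm:topos}
Let $\E$ be a locally coherent topos, and $\G$ a generating set of objects $A$ with $\E/A$ coherent. The following are equivalent:
\begin{enumerate}[(i)]
\item $\E$ has a full continuous embedding in a presheaf topos;
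\item every compact object of $\E$ is semilocal;
\item for each $A\in\G$, the lattice of compact subobjects of $A$ is semilocal;
\item evaluation $\E\to[\K,\Set]$ is fully faithful, for some small full subcategory $\K$ of the category of points.
\end{enumerate}
\end{theorem}

\proof
It is clear that (ii) implies (iii) and that (iv) implies (i).

Suppose that $F:\E\to[\K,\Set]$ is a full continuous embedding, and that $A$ is compact but not semilocal. Passing to $\E/A\to[\K,\Set]/FA$, we may take $A=1$. Let $U_0,U_1,\dots$ be proper subobjects of $1$, any two of which cover it. Let $D_n$ be the pushout $1+_{U_n}1$, with coprojections $l_n,r_n:1\to D_n$. Put $B_N=D_0\times\dots\times D_{N-1}$, embed $B_N$ in $B_{N+1}$ using $l_N$, and let $B$ be the union of this chain.

Each $k\in\K$ gives a point $F_k=F(-)(k)$. The set $F_kU_n$ is empty for at most one $n$, and for all other $n$ we have $F_kl_n=F_kr_n$. So the elements $(r_0,\dots,r_{N-1})$ of $F_kB$ are eventually independent of $N$. Their eventual value $s_k$ is natural in $k$, and by fullness $s=Fb$ for some $b:1\to B$. Since $1$ is compact, $b$ factors through some $B_N$. Since $F$ reflects isomorphisms, $F_kU_N$ is empty for some $k$. Then $F_kB\cong F_kD_N$ has two elements; the image of $F_kB_N$ is $\{l_N\}$, whereas $s_k$ is $r_N$. This contradiction shows that (i) implies (ii).

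Now suppose (iii). We first show that any natural transformation $\ev A\to\ev B$, defined on all points, comes from a map $A\to B$. By gluing we may suppose that $A\in\G$. The transformation is then a natural element of $A\times B$ in $\E/A$. So we may suppose that $\E=\Sh\C$ is coherent, that $\Sub_\C(1)$ is semilocal, and that we are given a natural element $s$ of $B$.

Let $x_1,\dots,x_n$ be the minimal prime filters of $\Sub_\C(1)$, and choose $b_i:U_i\to B$ for $x_i$ as in Lemma~\ref{lem:local}. Let $W\le U_i\cap U_j$ be the equalizer of $b_i$ and $b_j$. We claim that $V\cap V'\le W$ for some $V\in x_i$ and $V'\in x_j$. If not, the filter generated by $x_i\cup x_j$ misses the ideal of compact subobjects of $W$, and so extends to a prime filter which also misses it. A point $q$ of this type has $qW=\emptyset$, and yet $(b_i)_q=s_q=(b_j)_q$. This proves the claim.

As there are only finitely many pairs $(i,j)$, we may shrink each $U_i$ within $x_i$ so that the $b_i$ agree on overlaps. Every prime filter contains some $x_i$, so the $U_i$ cover $1$, and the $b_i$ glue to a map $b:1\to B$. For the same reason, $b_q=s_q$ for every point $q$.

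It remains to cut down to a small category. The category of points is $\lambda$-accessible for some $\lambda$ \cite{MP}, and each $\ev A$ preserves filtered colimits. Let $\K$ be a small skeleton of the $\lambda$-presentable points. Then $\ev A$ is the left Kan extension of its restriction to $\K$, so a natural transformation $\ev A\to\ev B$ on $\K$ extends uniquely to all points. This proves (iv).
\endproof

A topos is {\em prime-generated} if each object is a union of subobjects which are completely join-prime. A compact object is then a finite union of such primes. Each proper subobject fails to contain one of them, and two subobjects which cover cannot fail to contain the same one. Thus (ii) holds, and we recover the theorem of Makkai, and with it that of Barr.

Makkai's condition is not necessary. Adjoin a least element to the lattice $\N^{\mathrm{op}}\times\{0<1\}$, and take sheaves for the finite joins. Each principal ideal is a lattice with at most two maximal ideals, so (iii) holds. But $(n,1)=(n+1,1)\vee(n,0)$, so the only prime subobjects of $1$ are the $(n,0)$, and these do not cover it.

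For a small adhesive category $\C$, the topology used in \cite{Lack} is generated by the pairs of coprojections of pushouts along monomorphisms, and the Yoneda embedding into its topos of sheaves is full and adhesive. The compact subobjects of a representable sheaf are the images of finite families of maps in $\C$. So the theorem gives:

\begin{corollary}
The topos of sheaves on a small adhesive category $\C$ has a full continuous embedding in a presheaf topos if and only if no object of $\C$ is the codomain of infinitely many finite non-covering families, the union of any two of which covers. In that case $\C$ has a full adhesive embedding in a presheaf topos.
\end{corollary}

In the same way, a small pretopos whose objects are semilocal has a full exact embedding in a presheaf topos. But a pretopos can also embed for a different reason.

\begin{proposition}\label{prop:acc}
A small pretopos $\C$ whose subobject lattices satisfy the ascending chain condition has a full exact embedding in a presheaf topos.
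\end{proposition}

\proof
The hypothesis passes to slices, so as before it is enough to show that a natural element $s$ of $B\in\C$ comes from a map $1\to B$. Take a prime filter $x$ and a map $b:U\to B$ as in Lemma~\ref{lem:local}. Call a point $q$ {\em bad} if $U\in\tp(q)$ but $b_q\ne s_q$. We shall shrink $U$ within $x$ until there are no bad points. This will suffice, for then finitely many of the resulting $U$ cover $1$, and the corresponding maps $b$ glue.

For bad $q$, let $V_q$ be the largest subobject of $B$ with $s_q\notin qV_q$; it is meet-prime, and contains the image of $b$. Let $W$ be the largest subobject contained in all the $V_q$, and write it as an irredundant intersection $W_1\cap\dots\cap W_n$ of meet-primes. All this is possible by the chain condition. Each $V_q$ contains some $W_i$, and so by irredundancy each $W_i$ is contained in some $V_q$.

Let $(p_i,c_i)$ be a point of $\Sh(\C/B)$ of type $\{V:V\not\le W_i\}$. If $W_i\le V_q$, this contains the type of $(q,s_q)$, so Lemma~\ref{lem:types} and naturality give $c_i=s_{p_i}$. Now the image of $b$ is contained in $W_i$, and $c_i\notin p_iW_i$; hence $x\not\subseteq\tp(p_i)$. Choose $U'\le U$ in $x$ belonging to none of the $\tp(p_i)$. Then $U'\times B\le W_i$ for all $i$, so $U'\times B\le V_q$, and therefore $qU'=\emptyset$, for all bad $q$.
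\endproof

For example, the constructible sheaves of sets on $\operatorname{Spec}\mathbb Z$ embed. The topos of all sheaves on it does not, since the complements of any two closed points cover the space.

\section{A countable pretopos}

In this section we construct the pretopos for Theorem~\ref{thm:CH}. Its models will be points of an ordered compact space, each carrying a set of ``colours''. The space is made of Cantor sets. To each pair of points in one of these we attach further Cantor sets, in such a way that the two points can be coloured differently only if the continuum hypothesis (CH) holds.

Let $P=\{0,1\}^\N$. A {\em rectangle} in a product of two sets is a subset $\{i,i'\}\times\{j,j'\}$ with $i\ne i'$ and $j\ne j'$. A function on the product is {\em rectangle-free} if it is constant on no rectangle. The following facts are classical; the last two go back to Sierpi\'nski \cite{Sierpinski} and to Erd\H os and Hajnal.

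\begin{lemma}\label{lem:rectangles}
\begin{enumerate}[(a)]
\item For each $m\ge1$ there is a finite $r$ such that, whenever a product of two $r$-element sets is a union of $m$ subsets, one of these contains a rectangle.
\item If CH fails then, for each finite $r$, every function from $P\times P$ to a countable set is constant on a product of two $r$-element sets.
\item If CH holds, there is a rectangle-free function $\chi:P\times P\to\N$.
\end{enumerate}
\end{lemma}

\proof
(a) Fix $m+1$ rows. In each column, two of them lie in the same subset. If $r>m\binom{m+1}2$, two columns give the same pair of rows and the same subset.

(b) Fix $\aleph_1$ rows. In each column, choose $r$ of them on which the function is constant. There are $\aleph_1$ possibilities for these rows and the constant value, and at least $\aleph_2$ columns, so $r$ columns give the same choice.

(c) Identify $P$ with $\omega_1$, and choose injections $e_\gamma:\gamma+1\to\N$. Let $\chi(\alpha,\beta)$ be $2e_\beta(\alpha)$ if $\alpha\le\beta$, and $2e_\alpha(\beta)+1$ otherwise. An even value occurs at most once in each column, and an odd value at most once in each row.
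\endproof

Write $2^n$ for the set of binary words of length $n$. An {\em $n$-grid} is a quadruple $g=(z,z',a,a')$, where $z,z'\in P$ and $a,a':2^n\to P$ are functions such that $a(\sigma)$ and $a'(\sigma)$ begin with $\sigma$. We identify the set $G_n$ of $n$-grids with $P$, by deleting the prescribed digits and interleaving the rest. For a set $\Sigma$, let $R_n(\Sigma)$ be the set of rectangle-free matrices
$$2^n\times2^n\to\Sigma\times\Sigma\times\N.$$

For $n\le N$, a {\em face} is a pair $d=(f,f')$ of functions $2^n\to2^N$ such that $f(\sigma)$ and $f'(\sigma)$ begin with $\sigma$. Each face is a composite of faces between consecutive levels. A face acts on grids, giving a map $d:G_N\to G_n$ which sends $(z,z',a,a')$ to $(z,z',af,a'f')$. For fixed $n$ and $N$, a fixed finite number of digits of $dg$ determine $d$. A face also gives a map
$$d:\Sigma+R_N(\Sigma)\to\Sigma+R_n(\Sigma),$$
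which fixes $\Sigma$ and restricts matrices along $f\times f'$.

We use words in the digits $0,1$ and two {\em marks} $\sharp,\ast$. We define recursively certain finite words $w$, called {\em blocks}, each of which is {\em high} or {\em low} and has a countable set $\Sigma_w$ of {\em colours}. The {\em elements} of the block $w$ are the infinite words $wz$ with $z\in P$, and we put $\Sigma(wz)=\Sigma_w$. At the same time we define relations $x<y$ between elements, each with a function $\Sigma(x)\to\Sigma(y)$. Below, $\sigma$ is any finite binary word, possibly empty.
\begin{enumerate}[(1)]
\item The empty word is a high block, with set of colours $\N$.
\item If $w$ is low and $u=w\sigma$, then $u\sharp$ is a high block with the same colours as $w$. We put $uz<u\sharp z$ for $z\in P$, with the identity function on colours.
\item If $w$ is high and $u=w\sigma$, then for each $n\ge0$ there is a low block $L_n=u\sharp{\ast}^{2n}$ and a high block $H_n=u\sharp{\ast}^{2n+1}$, both with colours $\Sigma_w+R_n(\Sigma_w)$. We put
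\begin{align*}
&L_0g<u0z\quad\text{and}\quad L_0g<u1z' &&\text{for }g=(z,z',a,a')\in G_0,\\
&L_ng<H_ng&&\text{for }g\in G_n,\\
&L_{n+1}g<H_n(dg)&&\text{for }g\in G_{n+1}\text{ and each face }d:G_{n+1}\to G_n.
\end{align*}
In the first line, the functions on colours fix $\Sigma_w$, and send $(c,c',i)\in R_0(\Sigma_w)$ to $c$ and to $c'$ respectively. In the second line the function is the identity, and in the third it is $d$.
\end{enumerate}
We regard $\Sigma_w$ as an actual subset of $\Sigma_w+R_n(\Sigma_w)$, and the colours added for each pair $(u,n)$ as distinct from all others. There are countably many colours in all.

Let $X_0$ be the set of all elements of blocks, and $X$ its closure in $\{0,1,\sharp,\ast\}^\N$. This is a compact space without isolated points. The words in $X\setminus X_0$ have infinitely many marks; we call them {\em ends}, and make each incomparable with every other word. A block is high just when it has an even number of marks, and every relation goes from a low block to a high one. So $X$ is partially ordered, and has no chains $x<y<z$.

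A {\em node} is a finite prefix $t=x|N$ of some $x\in X$, and $[t]$ is the set of words in $X$ beginning with $t$. Let $\Sigma[t]$ be the intersection of the $\Sigma(x)$ for $x\in X_0\cap[t]$. Explicitly, if $t$ is one of the words $L_n$ or $H_n$ of (3), then $\Sigma[t]$ is the set $\Sigma_w$ appearing there; otherwise it is the set of colours of the longest block which is a prefix of $t$. For $x\in X_0$, the set $\Sigma(x)$ is the increasing union of the $\Sigma[x|N]$, and we take this as its definition when $x$ is an end. Now $\Sigma$ is a functor $X\to\Set$. Inspection of (2) and (3) shows:
\begin{quote}
$(\dagger)$ If $x<y$ have longest common prefix $v$, then the only mark of $x$ or $y$ after $v$ is a single one, directly after $v$. The function $\Sigma(x)\to\Sigma(y)$ fixes $\Sigma[v]$.
\end{quote}

For distinct nodes of the same length, write $t<t'$ if $x<y$ for some $x\in[t]$ and $y\in[t']$. By $(\dagger)$, the nodes then contain all the marks of $x$ and $y$, so $t$ has an odd number of marks and $t'$ an even number. Let $D$ be the lattice of clopen up-sets of $X$. It follows that
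$$U_t=[t]\cup\bigcup_{t<t'}[t']$$
and $U_t\setminus[t]$ belong to $D$. If $x\in U\in D$, then $U_{x|N}\subseteq U$ for all large $N$.

A {\em section} is a locally constant function $b$, defined on some $U\in D$, with $b(x)\in\Sigma(x)$ natural in $x$. There are countably many sections. The set $E(b,b')$ on which two of them are defined and equal belongs to $D$.

\begin{lemma}\label{lem:space}
\begin{enumerate}[(a)]
\item The assignment $x\mapsto\{U:x\in U\}$ is an order isomorphism from $X$ to the set of prime filters of $D$.
\item For each $x\in X$ and $c\in\Sigma(x)$ there is a section $b$ with $b(x)=c$.
\end{enumerate}
\end{lemma}

\proof
(a) By Priestley duality \cite{Priestley}, this holds for any compact ordered space in which, whenever $x\not\le y$, some clopen up-set contains $x$ but not $y$. Suppose that $x\neq y$ have longest common prefix $v$, and that $y\in U_{x|N}$ for all $N$. Then $(x,y)$ is a limit of pairs $x'<y'$ with longest common prefix $v$. The set of such pairs is a finite union of continuous images of $P$, and so is closed. Thus $x<y$.

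(b) Choose $N_0$ with $c\in\Sigma[x|N_0]$. We claim that for large $N$ the node $t=x|N$ has the following property: for each $t'>t$, all the relations $x'<y'$ with $x'\in[t]$ and $y'\in[t']$ send $c$ to a single colour $c_{t'}\in\Sigma[t']$.

If $x$ is an end, let $t$ have a mark beyond position $N_0$. By $(\dagger)$, the words $x'$ and $y'$ then both begin with $x|N_0$, and $c_{t'}=c$.

If $x$ lies in a block $w$, take $N>|w|+1$. Then $x'$ lies in the block $w$, and $t'$ determines the block of $y'$. Moreover $t'$ is too long to be one of the words $H_n$ related to $w$ in (3), so $\Sigma[t']=\Sigma(y')$. The two blocks determine the function $\Sigma(x')\to\Sigma(y')$, except in the first and third lines of (3). In the first it is determined by the digit of $t'$ following $u$. In the third it is determined by $t'$ once $N$ is large enough. This proves the claim.

Now define $b$ on $U_t$ to be $c$ on $[t]$ and $c_{t'}$ on $[t']$. This is natural within each cylinder by $(\dagger)$, and between cylinders by the claim.
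\endproof

Let $\T$ be the following coherent theory. It has one sort $S$, a propositional symbol for each $U\in D$, and a unary predicate, written $\xi\approx b$, for each section $b$. The axioms say that the propositions respect finite meets and joins in $D$; that at most one $\xi$ satisfies $\xi\approx b$; and that
$$\exists\xi\,(\xi\approx b\wedge\xi\approx b')\ \dashv\vdash\ E(b,b').$$
Members of $D$ and sections are given by finite tables of nodes and colours. Whether a table defines one is decidable, since the maps in (2) and (3) merely copy and insert digits according to explicit rules. So $\T$ is recursively axiomatized.

By Lemma~\ref{lem:space}, a model of $\T$ amounts to a pair $(x,S)$, where $x\in X$ and $S$ is a set containing $\Sigma(x)$. A homomorphism $(x,S)\to(y,S')$ can exist only if $x\le y$, and is then a function extending $\Sigma(x)\to\Sigma(y)$.

Let $\C_\T$ be the pretopos completion of the syntactic category of $\T$. It is countable, and its objects are the quotients of finite sums of definable sets by definable equivalence relations. Each $U\in D$ gives a subobject of $1$, and each section a map $U\to S$.

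\begin{lemma}\label{lem:cover}
Every object of $\C_\T$ is covered by finitely many objects $U\times S^k$ with $U\in D$. The lattice of subobjects of $1$ is $D$.
\end{lemma}

\proof
Every object is covered by finitely many objects defined by conjunctions of atomic formulas. From such a conjunction we may eliminate the equations between variables. We may then eliminate each variable occurring in a formula $\xi\approx b$, at the cost of propositions $E(b,b')$. What remains is some $U\times S^k$. The constant section $0$ gives a map $1\to S$, so the image of $U\times S^k\to1$ is $U$. Distinct members of $D$ are distinguished by models.
\endproof

\section{Pretoposes and the continuum hypothesis}

Before proving the theorem we need a rigidity lemma. It has to apply to every object of $\C_\T$, including the quotients, so we state it for a class of functors.

Fix a node $t$. Consider the category of countable sets containing $\Sigma[t]$, and functions fixing $\Sigma[t]$. A functor $\Phi$ from this category to countable sets is {\em bounded} if, for some $m\ge1$, every element of every $\Phi(S)$ comes from $\Phi(\Sigma[t]\cup Z)$ for some $Z\subseteq S$ with at most $m$ elements. Inclusions in this category are split, so we may regard all the $\Phi(\Sigma(x))$ for $x\in[t]$ as subsets of the value of $\Phi$ at the set of all colours. By $(\dagger)$, they are functorial in $x\in[t]$.

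\begin{lemma}\label{lem:rigid}
Suppose that CH fails and that $\Phi$ is bounded. Any family $s(x)\in\Phi(\Sigma(x))$, natural in $x\in X_0\cap[t]$, is constant, with value in $\Phi(\Sigma[t])$.
\end{lemma}

\proof
Choose $r$ for $m$ as in Lemma~\ref{lem:rectangles}(a). Let $\Sigma$ be a countable set containing $\Sigma[t]$, and write $R_n$ for $R_n(\Sigma)$. We begin with the following claim.
\begin{quote}
Let $e\in\Phi(\Sigma+R_n)$ and $e'\in\Phi(\Sigma+R_N)$, and let $I,J\subseteq2^N$ have $r$ elements each. Suppose that for each $(i,j)\in I\times J$ there is a face $d=(f,f')$ with $f(0^n)=i$, $f'(0^n)=j$ and $\Phi(d)e'=e$. Then $e\in\Phi(\Sigma)$.
\end{quote}
If $e$ lies in both $\Phi(\Sigma+Z)$ and $\Phi(\Sigma+Z')$, then it lies in $\Phi(\Sigma+(Z\cap Z'))$: apply the function which fixes $\Sigma+Z$ and sends everything else to the colour $0$. (This is the usual argument for set functors \cite{Trnkova}.) So there is a least $Z\subseteq R_n$ with $e\in\Phi(\Sigma+Z)$. Choose matrices $\mu_1,\dots,\mu_m\in R_N$ with $e'\in\Phi(\Sigma+\{\mu_1,\dots,\mu_m\})$, and suppose that $\kappa\in Z$. For each of the given faces $d$, we have $\kappa=d\mu_l$ for some $l$, and then $\mu_l(i,j)=\kappa(0^n,0^n)$. Thus $I\times J$ is the union of $m$ sets, with $\mu_l$ constant on the $l$th. This is impossible, since the $\mu_l$ are rectangle-free. So $Z$ is empty, as claimed.

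Next we show that $s$ is constant on the part of each block $w$ which lies in $[t]$. Suppose first that $w$ is high. Two distinct elements of this part have the form $u0z$ and $u1z'$, where $u=w\sigma$ begins with $t$. Consider the blocks $L_n$ and $H_n$ attached at $u$. By naturality,
$$s(L_n(dg))=\Phi(d)\,s(L_Ng)$$
for every face $d:G_N\to G_n$. By Lemma~\ref{lem:rectangles}(b), the function $(a,a')\mapsto s(L_0(z,z',a,a'))$ on $P\times P$ has a constant value $e$ on a product $A\times A'$ of $r$-element sets. For $N$ large there is an $N$-grid $g$ beginning with $z,z'$, whose two functions have $A$ and $A'$ in their respective images. The claim, with $n=0$ and $e'=s(L_Ng)$, gives $e\in\Phi(\Sigma_w)$. Both functions in the first line of (3) fix $\Sigma_w$, so $s(u0z)=e=s(u1z')$.

If $w$ is low, its part in $[t]$ is empty or consists of the words $uz$, for some $u=w\sigma$ beginning with $t$. Then $s(uz)=s(u\sharp z)$, which is independent of $z$ by the case just treated.

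Finally we compare the values on different blocks. In the situation of (3), suppose that $H_n$ begins with $t$, and let $e_n$ be the value of $s$ on it. Then $\Phi(d)e_N=e_n$ for every face $d:G_N\to G_n$. Taking $2^{N-n}\ge r$ in the claim, we get $e_n\in\Phi(\Sigma_w)$. All the functions in (3) fix $\Sigma_w$, and those in (2) are identities, so $s$ has the same value at any two related elements of $[t]$.

Each block which properly extends $t$ is related within $[t]$ to a shorter block. So $s$ is everywhere equal to its value on the longest block which is a prefix of $t$. This value lies in $\Phi(\Sigma[t])$: we have just seen this if $t$ is an $L_n$ or an $H_n$, and otherwise $\Sigma[t]$ is the set of colours of that block.
\endproof

\begin{theorem}\label{thm:CH}
The following are equivalent:
\begin{enumerate}[(i)]
\item the continuum hypothesis is false;
\item $\C_\T$ has a full exact embedding in a presheaf topos;
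\item $\C_\T$ has a full adhesive embedding in a presheaf topos.
\end{enumerate}
\end{theorem}

\proof
Since exact functors are adhesive, (ii) implies (iii).

Suppose (i). Let $\K$ be the category of models $(x,\Sigma(x)+k)$, with $x\in X_0$ and $k$ finite, and all homomorphisms between them. Evaluation $\C_\T\to[\K,\Set]$ is exact, and we shall show that it is fully faithful.

Given a finite set of symbols of $\T$, there is an $N$ such that, on each cylinder $[t]$ with $|t|\ge N$, each of the given propositions has constant truth value, and each of the given sections is constant or undefined. Call such nodes $t$ {\em long}. A long node $t$ makes every countable set $S\supseteq\Sigma[t]$ into a structure for these symbols, and functions fixing $\Sigma[t]$ into homomorphisms. For a model $(x,S)$ with $x\in[t]$, this structure is its reduct. For fixed $t$ all these structures are isomorphic, being countably infinite sets with the same finitely many named elements. In particular, each is isomorphic to the reduct of a model in $\K$.

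A sequent which is not provable in $\T$ fails in a countable model, and so, by what has just been said, in a model in $\K$. Thus evaluation preserves proper subobjects of definable sets, hence of all objects, and so is faithful.

For fullness it is enough, by gluing and Lemma~\ref{lem:cover}, to consider a natural transformation $\theta:\ev(U\times S^k)\to\ev B$. Let $M_y=(y,\Sigma(y)+k)$, and let $\gamma$ be the tuple of its $k$ extra elements. Every $k$-tuple in a model over $y$ is the image of $\gamma$ under a homomorphism. So $\theta$ is determined by the natural family
$$s(y)=\theta(\gamma)\in B(M_y),\qquad y\in X_0\cap U.$$

Choose a finite cover by maps $p_j:V_j\times S^{m_j}\to B$, and let ``long'' refer to the symbols needed to describe $U$, $B$ and this cover. For long $t$, let $\Phi_t(S)$ be the value of $B$ in the structure $S+k$. This is a functor, since $B$ is described by coherent formulas. It is bounded, since each of its elements is obtained by applying some $p_j$ to a tuple. For $y\in[t]$ we have $B(M_y)=\Phi_t(\Sigma(y))$.

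Fix $x\in U$, possibly an end, and a long prefix $t_0$ of $x$. By Lemma~\ref{lem:rigid}, the family $s$ is constant on $X_0\cap[t_0]$, with value $p_j(c_1,\dots,c_{m_j})$ for some $j$ with $[t_0]\subseteq V_j$ and some $c_i\in\Sigma[t_0]+k$. Replace each $c_i$ in $k$ by the corresponding variable. Using Lemma~\ref{lem:space}(b), replace each other $c_i$ by a section with that value at $x$. For a sufficiently long prefix $t$ of $x$, we have $U_t\subseteq U\cap V_j$, and these sections are defined on $U_t$ and constant on $[t]$. So we have a map
$$h:U_t\times S^k\to B$$
such that $h(\gamma)=s(y)$ in $M_y$ for all $y\in X_0\cap[t]$.

If $t<t'$, then by naturality the same equation holds for at least one $y\in X_0\cap[t']$. Both sides are constant on $X_0\cap[t']$, by Lemma~\ref{lem:rigid} applied to $\Phi_{t'}$, so it holds for all such $y$. Hence $\ev h$ is the restriction of $\theta$ to $U_t\times S^k$. Since $U$ is compact, finitely many such $U_t$ cover it, and gluing completes the proof of (ii).

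Finally suppose (iii), and let $F:\C_\T\to[\K,\Set]$ be a full adhesive embedding, where $\K$ is now any small category. Passing to the slice over $F1$, we may suppose that $F$ preserves finite limits; it also preserves binary unions. Call $k\in\K$ {\em degenerate} if $F_k0\ne\emptyset$, in which case $F_kS\cong F_k(S\times0)\cong F_k0$ is a singleton. For any other $k$, the set of $U\in D$ with $F_kU\ne\emptyset$ is a prime filter, and so determines an element $x_k\in X$. Let $Y$ be the set of these elements. It is dense in $X$, because $F$ does not invert the inclusion $U_t\setminus[t]\to U_t$ for any node $t$.

Two sections defined at $x_k$ have the same value in $F_kS$ just when $x_k\in E(b,b')$. Thus we have injections $\Sigma(x_k)\to F_kS$, natural in non-degenerate $k$. There are no maps from degenerate objects to non-degenerate ones. So any natural family $s(x)\in\Sigma(x)$, defined for all $x\in X$, gives a map $1\to FS$, and this is $Fh$ for some $h:1\to S$.

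For any $x\in X$, the value of $h$ in the model $(x,\Sigma(x))$ is $b(x)$ for some section $b$. By Lemma~\ref{lem:cover}, the equalizer of $h$ and $b$ is a member $V$ of $D$. It contains $x$, and $s$ agrees with $b$ on $V\cap Y$. Since $X$ is compact, we conclude:
\begin{quote}
$(\ddagger)$ Every natural family $s(x)\in\Sigma(x)$ on $X$ is locally constant on $Y$, and takes only finitely many values there.
\end{quote}

It follows that $Y$ contains no end. For the family which is $1$ at a given end and $0$ elsewhere is natural, and $Y$, being dense in $X$, has no isolated points.

Suppose now that CH holds, and let $\chi$ be as in Lemma~\ref{lem:rectangles}(c). Define $s$ to be $0$ on the ends and on the empty block, and extend it recursively. In case (2), put $s(u\sharp z)=s(uz)$. In case (3), for $g=(z,z',a,a')\in G_n$, let $s(L_ng)=s(H_ng)$ be the matrix
$$(\sigma,\tau)\mapsto\bigl(s(u0z),\ s(u1z'),\ \chi(a(\sigma),a'(\tau))\bigr).$$
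This is rectangle-free because $\chi$ is so and $a$ and $a'$ are injective. The family $s$ is natural, by inspection of (2) and (3). Its values on $X_0\cap[0^i\sharp]$ are colours introduced by blocks beginning with $0^i\sharp$, and so are different for different $i$. But $Y$ meets each of these sets, which contradicts $(\ddagger)$. Thus (iii) implies (i).
\endproof

If ZFC is consistent, it therefore neither proves nor refutes that $\C_\T$ embeds. More is true. Starting from a model in which CH fails, one can force CH without adding real numbers, by collapsing the continuum to $\aleph_1$ with countable conditions. This changes neither $\C_\T$ nor the truth of any statement of second-order arithmetic about it, but afterwards $\C_\T$ has no embedding. So no such statement is provably equivalent to embeddability, either for countable pretoposes or for countable adhesive categories. This rules out all finitary exactness conditions, all chain conditions, and all conditions of the kind in Theorem~\ref{thm:topos}(iii).

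\end{document}
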